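\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Th}{\text{\th}}
\newcommand{\pd}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\begin{document}

\begin{center}
{\bf\Large Very Special Relativity in de Sitter Space:\\[2mm] Exact Results}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\noindent{\bf Abstract}
The necessary and sufficient condition for the Cohen--Glashow neutrino to obey a massive wave equation in curved spacetime is found. It is weaker than $SIM(2)$ holonomy and can be met in de Sitter space, where the largest symmetry it allows is $SO(1,2)\times SO(2)$. The $\Lambda$VSR scenario of \'Alvarez and Vidal violates it. That scenario is solved exactly, for every ratio of the mass to the Hubble scale. The expansion converts neutrinos into a mode that decouples in flat space, and the conversion probability is computed and sharply bounded.

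\tableofcontents

\section{Introduction}

A positive cosmological constant replaces Minkowski space by a de Sitter space of radius $l$. A particle of mass $m$ feels the change through one dimensionless number,
\be
\mu\equiv ml\equiv\frac1\xi\, .
\ee
The lightest neutrino is the only fermion for which $\mu$ is not known to be huge, so the way its mass is generated deserves to be examined in this setting.

In the Very Special Relativity (VSR) of Cohen and Glashow \cite{CG}, the Lorentz group is reduced to the subgroup $SIM(2)$ that preserves a null direction $n$. A left-handed field can then be massive on its own:
\be\label{CG}
\left(\slashed p-\frac{m^2}{2}\frac{\slashed n}{n\cdot p}\right)\nu_L=0\quad\Longrightarrow\quad (p^2-m^2)\,\nu_L=0 .
\ee

\'Alvarez and Vidal \cite{AV} carried this idea over to de Sitter space. They proposed two residual groups, a five-dimensional one named $\Lambda$VSR and the seven-dimensional $SIM(3)$. They also wrote a local lagrangian with auxiliary fields and expanded its equations formally to first order in $1/l$. M\"uck \cite{Mueck} then constructed lagrangians that depend only on the direction of $n$. He showed that the neutrino propagates as a massive particle in Einstein spaces where that direction is parallel, that is, with $SIM(2)$ holonomy. This is the most general result of its kind that we know of; recent work on accelerated frames also takes $n$ parallel \cite{Santoni}. It does not cover de Sitter space, whose holonomy is the whole Lorentz group.

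In this paper M\"uck's sufficient condition is replaced by a necessary and sufficient one, valid in any four-dimensional spacetime. For constant mass, $n$ must be an eigenvector of the Ricci tensor and generate a Kundt congruence. In de Sitter space this rules out both groups of \cite{AV} and selects a third. We then determine what happens in $\Lambda$VSR, without any expansion in $1/l$. All nine transition probabilities between early and late times follow from one value of a Heun function. In particular, a neutrino moving at an angle $\theta$ to the preferred direction is converted into a mode with $n\cdot p=0$ with probability
\be\label{intro}
\cP(\theta)=C\,\frac{\sinh^2\mu(\pi-\theta)}{\sinh^2\pi\mu}\,,\qquad 1\le C(\mu,\theta)\le\frac{\pi^2}{4}\, .
\ee

\section{Null directions and de Sitter invariance}\label{groups}

We view de Sitter space as the hyperboloid $X\cdot X=-l^2$ in $\mathbb R^{1,4}$, with signature $(+----)$. Take null vectors $N,L$ with $N\cdot L=1$, and an orthonormal triad $E_i$ orthogonal to both. Planar coordinates on $N\cdot X>0$ are defined by
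\be\label{planar}
X=a\Big(L+x^iE_i+\tfrac12(\vec x^{\,2}-\eta^2)N\Big),\qquad a=-\frac l\eta,\qquad ds^2=a^2(d\eta^2-d\vec x^{\,2}).
\ee
The translations, rotations and dilatations of this patch form $SIM(3)$. This group contains all rotations about every point, so it preserves no field of null directions.

The vector used in \cite{AV} has constant components $n^\alpha$ in the stereographic coordinates $X^\alpha=\Omega\,\tilde x^\alpha$, $X^4=l(2\Omega-1)$, where $\Omega^{-1}=1-\tilde x^2/4l^2$. Choose $N=(n^\alpha,0)$ and $E_3$ along $X^4$, and write $z=x^3$. Differentiation gives
\be
2l\,n^\alpha\frac{\pd X}{\pd\tilde x^\alpha}=(l+X^4)N+\frac{N\cdot X}{l}\,(X+lE_3)=(\pd_\eta+\pd_z)X .
\ee
The preferred direction is therefore
\be\label{nL}
n\propto\pd_\eta+\pd_z .
\ee
It is preserved by the three translations, the dilatation and the rotation about the $z$ axis. These are the generators $T_1,T_2,P_+,K_3,J_3$ of $\Lambda$VSR, which is thus a subgroup of $SIM(3)$. The rays of (\ref{nL}) are geodesics without shear or twist. They expand, since the cross section of a bundle of them grows like $a^2$.

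The next section will ask for something different, a {\em Kundt} direction:
\be\label{kundt}
\nabla_Vn\propto n\qquad\text{for all }V\text{ orthogonal to }n .
\ee
Its rays are geodesics without shear, twist or expansion. Kundt directions in de Sitter space are known from the theory of gravitational waves \cite{ORR,GDP}. We recall their description and then find their possible symmetries.

By (\ref{kundt}), the planes $n^\perp$ are tangent to a foliation. For $V\perp n$ the ambient derivative $\pd_Vn$ equals $\nabla_Vn$, so $n$ has a fixed direction in $\mathbb R^{1,4}$ along each leaf. The leaves are therefore pieces of horizons,
\be
N(v)\cdot X=0,\qquad n\propto N(v),\qquad N(v)\cdot N(v)=0 .
\ee
Differentiating the first equation shows that $N'\cdot X\neq0$. Hence $N(v)$ is a regular curve in the conformal sphere $S^3$ of null lines, and we may normalize it by $N'\cdot N'=-1$. A generator $G\in so(1,4)$ preserves the direction of $n$ exactly when it permutes the leaves:
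\be\label{tangent}
GN=f_1N'+f_0N .
\ee

The space $W={\rm span}(N,N',N'')$ has signature $(+--)$. Let $I(v)$ be the length of the component of $N'''$ orthogonal to $W$. The normalization still allows $N\to\lambda N$, $dv\to\lambda\,dv$, under which $I\to\lambda^{-2}I$. So $I^{1/2}dv$ is an invariant of the curve, the classical conformal arc length.

Suppose that $I\ne0$ on some interval. The flow of $G$ preserves $I^{1/2}dv$, so $f_1I^{1/2}$ is constant there. If this constant is zero, then $0=N'\cdot GN'=-f_0$. In that case $G$ annihilates the four independent vectors $N,N',N'',N'''$, and being skew it vanishes. The symmetry algebra thus has dimension at most one.

If instead $I\equiv0$, then $W$ is constant and the curve is an arc of the circle of null lines in $W$. Condition (\ref{tangent}) then says that $G$ preserves $W$.

To summarize, {\em the Killing vectors that preserve a Kundt direction on a connected open set of de Sitter space form either $so(1,2)\oplus so(2)$ or an algebra of dimension at most one.}

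In the first case we can take $N=(1,\cos v,\sin v,0,0)$. Put $(X^0,X^1,X^2)=l\,Y/\cosh r$, with $Y$ in the unit two-dimensional de Sitter space, and $X^3+iX^4=l\tanh r\,e^{i\varphi}$. Then
\be\label{warped}
ds^2=\frac{l^2}{\cosh^2r}\left(ds^2_{dS_2}-dr^2-\sinh^2r\,d\varphi^2\right),
\ee
and $n$ is one of the two null directions of $dS_2$. The region covered is bounded by the caustic of the rays, the expanding torus of \cite{GDP}. In the flat limit about a point with $r=0$, the four generators become $H,P_3,K_3,J_3$.

\section{VSR fermions in curved space}\label{criterion}

We use the lagrangian given in eq.~(24) of \cite{Mueck}. It is the Dirac lagrangian, with the right-handed field constrained by $\slashed n\nu_R=0$. This leaves three complex components: $\phi_0$ and $\phi_1$ for $\nu_L$, with $\phi_0$ the one that survives in $\slashed n\nu_L$, and $\chi$ for $\nu_R$. In the notation of Geroch, Held and Penrose \cite{GHP}, recalled in Appendix \ref{appA}, the equations of motion are
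\begin{align}
\mathcal E_0&\equiv(\Th'-\rho')\phi_0-(\eth-\tau)\phi_1+M\chi=0,\nonumber\\
\mathcal E_1&\equiv(\Th-\rho)\phi_1-(\eth'-\tau')\phi_0=0,\label{eom}\\
\mathcal E_2&\equiv(\Th-\bar\rho)\chi-\bar M\phi_0=0,\nonumber
\end{align}
where $M=m/\sqrt2$. In this section $M$ may be any smooth complex function without zeros. The same appendix shows that the equations of \cite{AV} reduce to (\ref{eom}) when $n$ is affinely parametrized and has no twist.

In the null tetrad $(n,n',e,\bar e)$, the principal symbol of (\ref{eom}) is
\be\label{symbol}
\begin{pmatrix}k\cdot n'&-k\cdot e&0\\-k\cdot\bar e&k\cdot n&0\\0&0&k\cdot n\end{pmatrix}.
\ee
It is hermitian, and positive for future timelike $k$. The system is thus symmetric hyperbolic, with a well posed and causal Cauchy problem \cite{Baer}. Its conserved norm, the restriction of the Dirac one, is positive.

In flat space the plane waves satisfy $(n\cdot p)(p^2-m^2)=0$. Besides the massive particle there is a mode with $n\cdot p=0$, which we call the {\em ray mode}. It is discarded in (\ref{CG}) when one divides by $n\cdot p$. It does not appear in $\phi_0$, which obeys the Klein--Gordon equation.

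Let us find out when this last property survives. Suppose that all local solutions satisfy
\be\label{closed}
\cW\phi_0=0,
\ee
where $\cW$ is a linear differential operator of order at most two, with smooth coefficients that do not all vanish at any point.

The equations (\ref{eom}) can be solved for the time derivatives of the fields. We can therefore write $\cW\phi_0=\sum Q_i\mathcal E_i+R$ identically, where the $Q_i$ have order at most one and $R$ contains only spatial derivatives. Cauchy data on each slice are arbitrary, so $R=0$. The fields $\phi_1$ and $\chi$ must then cancel in $\sum Q_i\mathcal E_i$.

By (\ref{symbol}), their second derivatives cancel only if the principal symbol of $(Q_0,Q_1,Q_2)$ is $f\,(k\cdot n,\,k\cdot e,\,0)$ for some function $f$. At a zero of $f$, the cancellation of their first derivatives would force all the $Q_i$, and hence $\cW$, to vanish. So we may divide by $f$ and take
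\be
Q_0=\Th+\alpha_0,\qquad Q_1=\eth+\alpha_1,\qquad Q_2=\alpha_2 .
\ee
With the commutator (\ref{comm}), the terms containing a derivative of $\phi_1$ are
\be
\left[\kappa\Th'-\sigma\eth'+(\alpha_1+\tau+\bar\tau')\Th-(\alpha_0+\rho+\bar\rho)\eth\right]\phi_1 ,
\ee
and the term containing a derivative of $\chi$ is $(M+\alpha_2)\Th\chi$. It follows that $\kappa=\sigma=0$, and all three $\alpha_i$ are fixed. The identity (\ref{teuk}) now gives
\begin{multline}\label{key}
(\Th-\rho-\bar\rho)\mathcal E_0+(\eth-\tau-\bar\tau')\mathcal E_1-M\mathcal E_2\\
=\left[(\Th-\rho-\bar\rho)(\Th'-\rho')-(\eth-\tau-\bar\tau')(\eth'-\tau')+|M|^2\right]\phi_0\\
+\Psi_1\phi_1+(\Th M-\rho M)\chi .
\end{multline}
The last line has to vanish. Conversely, when it does, (\ref{key}) is an equation of the form (\ref{closed}).

We conclude that {\em $\phi_0$ obeys a closed equation of order at most two if and only if}
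\be\label{cond}
\kappa=\sigma=\Psi_1=0,\qquad \Th M=\rho M .
\ee
The equation is then Teukolsky's equation for spin $1/2$ \cite{Teukolsky}, with a mass term. The last condition implies that $|m|^2$ varies inversely with the cross section of a bundle of rays.

For constant mass, (\ref{cond}) requires $\kappa=\sigma=\rho=0$, which is (\ref{kundt}). Equations (\ref{ricci}) then give $\Psi_1=\Phi_{01}$, and the Raychaudhuri equation gives $\Phi_{00}=0$. Hence {\em for constant $m\neq0$, the condition is that $n$ be a Kundt direction and an eigenvector of the Ricci tensor.} In an Einstein space every Kundt direction qualifies.

Under (\ref{cond}) the ray mode can also be removed consistently. Define
\be
\Pi=\chi/\bar M,\qquad \mathcal C=\phi_1-\eth'\Pi .
\ee
The equation $\mathcal E_2=0$ becomes $\phi_0=\Th\Pi$. By (\ref{conj}), $\mathcal E_1=0$ then becomes
\be
(\Th-\rho)\,\mathcal C=0 .
\ee
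So the constraint $\mathcal C=0$ is propagated along the rays. In flat space it holds automatically for plane waves with $n\cdot p\neq0$, and it excludes the ray mode. The constrained solutions are exactly
\be\label{debye}
(\phi_0,\phi_1,\chi)=(\Th\Pi,\ \eth'\Pi,\ \bar M\Pi),\qquad
\left[(\Th'-\rho')\Th-(\eth-\tau)\eth'+|M|^2\right]\Pi=0 .
\ee
One massive wave equation thus carries the whole dynamics. The field $\Pi$ is a massive version of the Debye potential of Kegeles and Cohen \cite{KC}.

M\"uck's result is the special case $\tau=0$. Indeed, $SIM(2)$ holonomy means $\kappa=\sigma=\rho=\tau=0$, and (\ref{ricci}) then gives $\Psi_1=\Phi_{01}=0$, even without his assumption that the space is Einstein. The component of the Dirac equation missing from (\ref{eom}) is $(\eth'-\bar\tau)\chi=\bar M\phi_1$. For constant mass it holds on all solutions (\ref{debye}) precisely when $\tau=0$. Holonomy is thus what makes the VSR neutrino a solution of the Dirac equation, which is more than is needed for a massive wave equation.

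Let us return to de Sitter space. By Section \ref{groups}, {\em a VSR neutrino of constant mass can obey a closed wave equation there, and the largest symmetry compatible with this is $SO(1,2)\times SO(2)$.} Neither $\Lambda$VSR nor $SIM(3)$ is compatible with it.

The most symmetric case separates. Like the Dirac equation, (\ref{eom}) is covariant under conformal rescalings if $M$ scales as an inverse length. We may therefore drop the prefactor in (\ref{warped}) and use the mass $\mu/\cosh r$. Put $\Pi=T\,R(r)\,e^{iJ\varphi}/\sqrt{\sinh r}$, with $T$ a field on $dS_2$ and $J$ half an odd integer. Then (\ref{debye}) reduces to
\be
(2\Th'\Th+\lambda^2)T=0,\qquad
\left[\Big(-\pd_r+\frac J{\sinh r}\Big)\Big(\pd_r+\frac J{\sinh r}\Big)+\frac{\mu^2}{\cosh^2r}\right]R=\lambda^2R .
\ee
The first equation is the square of the Dirac equation of mass $\lambda$ on $dS_2$. The radial operator is nonnegative, so there are no tachyons.

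\section{$\Lambda$VSR fermion propagation in de Sitter}

The direction (\ref{nL}) expands, so it violates (\ref{cond}) for constant $m>0$. We now compute the consequences exactly.

After the fields are multiplied by $a^{3/2}$, (\ref{eom}) becomes the flat system with mass $ma$. In that system $\sqrt2\,\Th=\pd_\eta+\pd_z$, $\sqrt2\,\Th'=\pd_\eta-\pd_z$ and $\sqrt2\,\eth=\pd_1-i\pd_2$. Take a mode $e^{i\vec k\cdot\vec x}$, where $\vec k$ has polar angle $0<\theta<\pi$ and azimuth $\varphi$. Set
\[
c=\cos\theta,\qquad s=\sin\theta,\qquad t=-|\vec k|\eta,\qquad y=a^{3/2}(\phi_0,\,-e^{-i\varphi}\phi_1,\,-i\chi).
\]
The equations read
\be\label{ode}
-i\frac{dy}{dt}=\Big(A+\frac Bt\Big)y,\qquad
A=\begin{pmatrix}-c&s&0\\s&c&0\\0&0&c\end{pmatrix},\qquad
B=\mu\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix}.
\ee
The far past is $t\to\infty$ and the far future is $t\to0$. Inner products of solutions are constant on each real half-axis. The eigenvalues of $A+B/t$ are $\pm\sqrt{1+\mu^2/t^2}$ and $c$. They belong to the massive modes of positive and negative frequency and to the ray mode, which we label $+$, $-$ and $0$.

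The eigenvectors of $A$ are
\be
e_+=(\sin\tfrac\theta2,\cos\tfrac\theta2,0),\qquad e_0=(0,0,1),\qquad e_-=(\cos\tfrac\theta2,-\sin\tfrac\theta2,0),
\ee
with eigenvalues $\omega_+=1$, $\omega_0=c$, $\omega_-=-1$. Those of $B$ are $f_\pm=(1,0,\pm1)/\sqrt2$ and $f_0=(0,1,0)$, with eigenvalues $\pm\mu$ and $0$. The {\em in} and {\em out} solutions are defined by
\be
Y_j=e^{i\omega_jt}e_j+O(1/t)\quad(t\to\infty),\qquad Z_\epsilon=t^{i\epsilon\mu}\big(f_\epsilon+O(t)\big)\quad(t\to0).
\ee
The $Z_\epsilon$ are given by Frobenius series, with $t^{-i\epsilon\mu}Z_\epsilon$ entire. The $Y_j$ are constructed below. Both sets are orthonormal, so the matrix
\be
P_{\epsilon j}=|\langle Z_\epsilon,Y_j\rangle|^2
\ee
of probabilities for $j\to\epsilon$ has rows and columns that sum to one.

The map $y\mapsto{\rm diag}(-1,1,1)\,\bar y$ takes solutions for $\pi-\theta$ to solutions for $\theta$ and reverses all frequencies. It produces $Y_-$ from $Y_+$, and it shows that
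\be\label{refl}
P_{\epsilon j}(\theta)=P_{-\epsilon,-j}(\pi-\theta).
\ee

We now continue to negative $t$ through the upper half plane. Sinitsyn \cite{Sinitsyn} used this device to constrain transition probabilities in systems with $1/t$ couplings. The solutions $e^{\pi\epsilon\mu}Z_\epsilon(e^{i\pi}t)$ are again orthonormal, as one sees by letting $t\to0$. Therefore
\be\label{D}
D_j\equiv|Y_j(e^{i\pi}t)|^2=\sum_\epsilon e^{-2\pi\epsilon\mu}P_{\epsilon j},\qquad \sum_jD_j=1+2\cosh2\pi\mu .
\ee
It will be enough to compute $D_+$ and $D_0$. We do so with Laplace integrals, following the method of Balser, Jurkat and Lutz \cite{BJL} (cf.\ also \cite{Guzzetti}).

Let $u(\omega)$ solve the Heun equation
\be\label{heun}
(p\,u')'=\frac{\mu^2u}{\omega-c}\,,\qquad p=\frac{1-\omega^2}{\omega-c}\, .
\ee
Its exponents are $(0,0)$ at $\omega=\pm1$ and $(0,2)$ at $\omega=c$. At infinity its solutions behave as $\omega^{\pm i\mu}$. Define
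\be
\hat y[u]=\left(\frac{iu'}{\mu},\ \frac{is\,u'}{\mu(\omega-c)},\ \frac u{\omega-c}\right),\qquad
V[u]\equiv(\omega-A)\hat y[u]=\Big(-\frac{i\,pu'}{\mu},\ 0,\ u\Big).
\ee
Equation (\ref{heun}) is equivalent to $iV'=B\hat y$. Consider
\be\label{laplace}
Y_j(t)=e^{i\omega_jt}e_j+\int_{\omega_j}^{\omega_j+\infty e^{i\beta}}e^{i\omega t}\,\hat y[u]\,d\omega,\qquad 0<\beta+\arg t<\pi ,
\ee
with $\hat y[u]$ regular at $\omega_j$. One integration by parts shows that this solves (\ref{ode}) provided $iV[u](\omega_j)=Be_j$. For $t>0$ we take $\beta=\pi/2$, and the integral is then $O(1/t)$, as required. The endpoint condition is met by
\be
u=-i\mu\sin\tfrac\theta2\;u_+\quad(j=+),\qquad\qquad u=u_0\quad(j=0).
\ee
Here $u_+$ is holomorphic at $\omega=1$, with $u_+(1)=1$. The solution $u_0$ is holomorphic at $\omega=c$, with $u_0=\mu^2(\omega-c)^2/2s^2+\dots$

Only one number will be needed:
\be\label{FS}
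F(\theta)\equiv\lim_{\omega\downarrow c}u_+(\omega),\qquad S(\theta)\equiv\pi\mu\sin\tfrac\theta2\;F(\theta).
\ee
The limit exists because of the exponents at $c$. A convergent series for it is given in (\ref{series}).

To reach $\arg t=\pi$ we rotate $\beta$ from $\pi/2$ to $-\pi/2$. For $Y_+$ the path meets no singularity. Thus $Y_+(e^{i\pi}t)=e^{-it}e_++O(1/t)$, and
\be\label{Dplus}
D_+=1 .
\ee

For $Y_0$ the path crosses $\omega=1$, where $u_0=\gamma\,u_+\log(1-\omega)+\text{holomorphic}$. The Wronskian $p\,(u_0'u_+-u_0u_+')$ is constant. Its limit is $\mu^2F$ at $\omega=c$ and $-\gamma/\sin^2\frac\theta2$ at $\omega=1$, so
\be
\gamma=-\mu^2\sin^2\tfrac\theta2\;F .
\ee
At $\omega=1$ the function $\hat y[u_0]$ has a pole with residue $i\gamma e_+/(\mu\sin\frac\theta2)$. Across $\omega>1$ it has the jump $-2\pi i\gamma\,\hat y[u_+]$. At $\arg t=\pi/2$, the integral passing above $\omega=1$ therefore exceeds the one passing below by
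\be
-2\pi i\gamma\left(\frac{i\,e^{it}e_+}{\mu\sin\frac\theta2}+\int_1^\infty e^{i\omega t}\,\hat y[u_+]\,d\omega\right)=\frac{2\pi\gamma}{\mu\sin\frac\theta2}\,Y_+=-2S\,Y_+ .
\ee
Completing the rotation gives $Y_0(e^{i\pi}t)=e^{-ict}e_0-2S\,e^{-it}e_++O(1/t)$, so that
\be\label{Dzero}
D_0=1+4S^2 .
\ee

The rest is algebra. From (\ref{D}), (\ref{Dplus}) and (\ref{Dzero}), and from (\ref{Dplus}) combined with (\ref{refl}), we get
\be
\sum_\epsilon e^{-2\pi\epsilon\mu}P_{\epsilon-}=2\cosh2\pi\mu-1-4S^2,\qquad \sum_\epsilon e^{2\pi\epsilon\mu}P_{\epsilon-}=1 .
\ee
Adding these and using $P_{+-}+P_{--}=1-P_{0-}$ yields $P_{0-}=S^2/\sinh^2\pi\mu$. Moreover, (\ref{Dplus}) and $\sum_\epsilon P_{\epsilon+}=1$ give $P_{-+}=e^{-2\pi\mu}P_{++}$.

We have thus found, {\em for every $\mu>0$ and $0<\theta<\pi$, the fate of a mode that starts with positive frequency:}
\be\label{main}
\boxed{\begin{gathered}
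P_{0+}=\cP(\theta)\equiv\left(\frac{\pi\mu\cos\frac\theta2\;F(\pi-\theta)}{\sinh\pi\mu}\right)^2,\\[1mm]
P_{++}=\frac{1-\cP(\theta)}{1+e^{-2\pi\mu}}\,,\qquad P_{-+}=\frac{1-\cP(\theta)}{1+e^{2\pi\mu}}\, .
\end{gathered}}
\ee
The column $j=-$ follows from (\ref{refl}), and the column $j=0$ from the row sums. The two massive channels are in detailed balance at the Gibbons--Hawking temperature $1/2\pi l$ \cite{GH}, in every direction. The usual Fermi factor is multiplied by the anisotropic factor $1-\cP$.

For $\theta=\pi/2$, equation (\ref{heun}) is hypergeometric in $\omega^2$, and $u_+={}_2F_1(\frac{i\mu}2,-\frac{i\mu}2;1;1-\omega^2)$. Gauss' formula gives
\be\label{half}
F(\pi/2)=\frac{\sinh(\pi\mu/2)}{\pi\mu/2}\,,\qquad \cP(\pi/2)=\frac1{2\cosh^2(\pi\mu/2)}\, .
\ee
The other angles are compared with this one in Appendix \ref{appB}. The outcome is that {\em the coefficient $C$ defined by (\ref{intro}) always lies between}
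\be\label{bounds}
\frac{\pi^2\cos^2\frac\theta2}{(\pi-\theta)^2}\qquad\text{\em and}\qquad 2 ,
\ee
{\em and at fixed $\theta$ it tends to the first value as $\mu\to0$ and to the second as $\mu\to\infty$.} Neither bound can therefore be improved at any angle. The first value ranges from $1$ to $\pi^2/4$, which proves (\ref{intro}).

In particular $\cP$ never vanishes. A mode that is an ordinary neutrino in the past always has a ray component in the future, so the ray mode cannot be discarded in $\Lambda$VSR. For $\xi\to0$ at fixed angle,
\be
\cP(\theta)\sim2\,e^{-2\theta/\xi},
\ee
which vanishes to all orders in $1/l$. Inside the cone $\theta\lesssim\xi$, on the other hand, $\cP$ is of order one, and it tends to $1$ on the axis. Integrating (\ref{intro}) over directions gives
\be\label{average}
\frac12\int_0^\pi\cP\sin\theta\,d\theta=\bar C\;\frac{1-4\mu^2/\sinh^2\pi\mu}{2(1+4\mu^2)}\,,\qquad 1\le\bar C\le\frac{\pi^2}4 .
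\ee
For small $\xi$ this behaves as $\bar C\xi^2/8$.

\section{Conclusions}

The Cohen--Glashow mass does not need a parallel null direction. For constant mass, a closed second order wave equation exists exactly when the direction is Kundt and a Ricci eigenvector, and the ray mode can then be removed by a local constraint. De Sitter space admits such directions. The most symmetric one leaves $SO(1,2)\times SO(2)$ unbroken.

The larger group $\Lambda$VSR comes with expanding rays, and the ray mode then takes part in the dynamics. Its mixing with the neutrino is given exactly by (\ref{main}). When $m$ is of the order of the Hubble scale, the mixing is large over a wide range of angles. For heavier neutrinos it is confined to a cone of aperture $\xi$. The converted fraction (\ref{average}) is then suppressed only by $\xi^2$, whereas the thermal factor $e^{-2\pi/\xi}$ is exponentially small. It is still far too small to be observed for $m\gtrsim10^{-2}$~eV, where $\xi\lesssim10^{-31}$.

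All these results concern a free field on a fixed background. To turn the probabilities into late time occupation numbers, one must also choose an initial state for the ray modes. Weak interactions have not been included.

\appendix
\section{Fermions and null directions}\label{appA}

We follow \cite{GHP}, except that the null tetrad built from the spinor dyad $(o,\iota)$ is called $(n,n',e,\bar e)$, with $n=o\bar o$. The operators $\Th,\Th',\eth,\eth'$ are the weighted derivatives along these four vectors. The coefficient $\kappa$ vanishes when the rays are geodesic. Then $\sigma$ is their shear, and $\rho$ combines their expansion and twist. The quantities $\Psi_1$, $\Phi_{00}$ and $\Phi_{01}$ are the usual components of the Weyl and Ricci spinors.

The components $\phi_0=\nu_Ao^A$ and $\phi_1=\nu_A\iota^A$ have types $\{1,0\}$ and $\{-1,0\}$. The constraint $\slashed n\nu_R=0$ makes $\nu_R$ proportional to $\chi\bar o$, with $\chi$ of type $\{0,-1\}$. Up to normalization the lagrangian is $i(\bar\phi_0\mathcal E_0+\bar\phi_1\mathcal E_1+\bar\chi\mathcal E_2)+\text{c.c.}$ Its equations are the three components of the Dirac equation that do not contain the Lagrange multiplier of the constraint.

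On a quantity $f$ of type $\{-1,0\}$, the commutator given in \cite{GHP} reads
\be\label{comm}
(\Th\eth-\eth\Th)f=\left(\bar\rho\eth+\sigma\eth'-\bar\tau'\Th-\kappa\Th'+\rho'\kappa-\tau'\sigma+\Psi_1\right)f .
\ee
When $\kappa=\sigma=0$, two of the Ricci identities are
\be\label{ricci}
\Th\tau=(\tau-\bar\tau')\rho+\Psi_1+\Phi_{01},\qquad \eth\rho=(\rho-\bar\rho)\tau-\Psi_1+\Phi_{01}.
\ee
Still with $\kappa=\sigma=0$, consider
\[
(\Th-\rho-\bar\rho)(\eth-\tau)f-(\eth-\tau-\bar\tau')(\Th-\rho)f .
\]
The derivatives of $f$ cancel by (\ref{comm}). The coefficient of $f$ is $\Psi_1-\Th\tau+\eth\rho+\bar\rho\tau-\bar\tau'\rho$, which equals $-\Psi_1$ by (\ref{ricci}). This is the identity behind Teukolsky's decoupling \cite{Teukolsky}:
\be\label{teuk}
(\Th-\rho-\bar\rho)(\eth-\tau)f-(\eth-\tau-\bar\tau')(\Th-\rho)f=-\Psi_1f .
\ee
Under the same assumption, the complex conjugate of (\ref{comm}) gives, for $\Pi$ of type $\{0,-1\}$,
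\be\label{conj}
(\Th-\rho)\eth'\Pi=(\eth'-\tau')\Th\Pi+\bar\Psi_1\Pi .
\ee

Finally we make contact with \cite{AV}. There the neutrino is accompanied by two auxiliary spinors, which we call $\psi_1$ and $\psi_2$. With $\mathcal D=2\nabla_n+\nabla\cdot n$, the equations are
\be
2\slashed\nabla\nu_L=m(\psi_1+\slashed n\psi_2),\qquad \mathcal D\psi_1=-m\slashed n\nu_L,\qquad \mathcal D\psi_2=-m\nu_L .
\ee
They depend on the normalization of $n$, as was noted in \cite{Mueck}. Choose the affine one, $\nabla_nn=0$, and put $\nu_R=\frac12(\psi_1+\slashed n\psi_2)$. Then
\be
\slashed\nabla\nu_L=m\nu_R,\qquad \mathcal D\nu_R=-m\slashed n\nu_L,\qquad \mathcal D(\slashed n\nu_R)=0 .
\ee
The last equation allows us to set $\slashed n\nu_R=0$. Since $\nabla\cdot n=-\rho-\bar\rho$, what remains is (\ref{eom}) with $\bar\rho$ replaced by ${\rm Re}\,\rho$ in $\mathcal E_2$. The two systems agree when there is no twist, as is the case for both families of directions in Section \ref{groups}.

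\section{Bounds on the conversion probability}\label{appB}

Put $\omega=\cos\vartheta$ in (\ref{heun}), with $0<\vartheta<\theta$, and let primes now denote $d/d\vartheta$. The function $u=u_+$ satisfies
\be\label{sl}
(wu')'=\mu^2wu,\qquad w=\frac{\sin\vartheta}{\cos\vartheta-c}\,,\qquad g\equiv\frac{w'}w=\frac{1-c\cos\vartheta}{\sin\vartheta\,(\cos\vartheta-c)}>0 .
\ee
Iteration from $u(0)=1$ gives
\be\label{series}
F(\theta)=1+\sum_{k\ge1}\mu^{2k}\int_{0<x_1<\dots<x_{2k}<\theta}\ \prod_{i=1}^k\frac{w(x_{2i-1})}{w(x_{2i})}\;d^{2k}x .
\ee
Since $w$ increases, the $k$-th term is positive and at most $(\mu\theta)^{2k}/(2k)!$. The series therefore converges for all $\mu$.

We compare (\ref{sl}) with the same problem for the weight $w_*=\tan(\pi\vartheta/2\theta)$, and mark all its quantities with a star. This is the case $\theta=\pi/2$ after a rescaling of $\vartheta$, so (\ref{half}) gives
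\be
F_*=\frac{\sinh\mu\theta}{\mu\theta}\,,\qquad g_*=\frac{\pi/\theta}{\sin(\pi\vartheta/\theta)}\, .
\ee
The poles of $g$ and $g_*$ at both ends of the interval cancel, so $g-g_*$ is bounded. The limits of $w/w_*$ at the ends give
\be\label{int}
\int_0^\theta(g-g_*)\,d\vartheta=\log\frac{b^2}2\,,\qquad b\equiv\frac{\pi\sin\frac\theta2}{\theta}\, .
\ee

The essential point is that $g-g_*$ has a fixed sign. Write
\[
g=\cot\vartheta+\tfrac12\cot\tfrac{\theta-\vartheta}2-\tfrac12\cot\tfrac{\theta+\vartheta}2,\qquad
h(\alpha)=\frac{2\vartheta}{\alpha^2-\vartheta^2}=2\int_0^\infty e^{-\alpha x}\sinh\vartheta x\,dx\quad(\alpha>\vartheta).
\]
The partial fraction expansions of the cotangent and the cosecant yield
\begin{align}
g-g_*&=\sum_{k\in\mathbb Z}h(|\theta+2\pi k|)-\sum_{k\ge1}h(k\pi)+\sum_{k\ge1}(-1)^kh(k\theta)\nonumber\\
&=2\int_0^\infty\sinh\vartheta x\left(\frac{\cosh(\pi-\theta)x}{\sinh\pi x}-\frac1{e^{\pi x}-1}-\frac1{e^{\theta x}+1}\right)dx\nonumber\\
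&=2\int_0^\infty\sinh\vartheta x\ \frac{\sinh\frac{(\pi-\theta)x}2\,\sinh\frac{(\pi-2\theta)x}2}{\sinh\pi x\,\cosh\frac{\theta x}2}\,dx .
\end{align}
So $g-g_*$ has the sign $\varsigma$ of $\pi-2\theta$ throughout the interval.

Next introduce $\zeta=u'/\mu u$, which obeys
\be\label{riccati}
\zeta'=\mu(1-\zeta^2)-g\zeta .
\ee
It is $O(\vartheta)$ near $0$, and $O(\delta\log\delta)$ as $\delta=\theta-\vartheta\to0$. It is positive by (\ref{sl}). It stays below $1$, because $\zeta'=-g<0$ wherever $\zeta=1$. Using $\mu(1-\zeta)=(\zeta'+g\zeta)/(1+\zeta)$, we obtain two expressions for $F$:
\be\label{logF}
\log F=\mu\int_0^\theta\zeta\,d\vartheta=\mu\theta-\int_0^\theta\frac{g\,\zeta}{1+\zeta}\,d\vartheta .
\ee
All of this also holds for the starred problem.

The difference $\Delta=\zeta_*-\zeta$ satisfies $\Delta'=-[g_*+\mu(\zeta+\zeta_*)]\Delta+(g-g_*)\zeta$. Hence
\be\label{Delta}
\Delta(\vartheta)=\int_0^\vartheta\frac{w_*(x)}{w_*(\vartheta)}\,e^{-\mu\int_x^\vartheta(\zeta+\zeta_*)}\,(g-g_*)(x)\,\zeta(x)\,dx ,
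\ee
which also has the sign $\varsigma$. The first expression in (\ref{logF}) then gives $\varsigma\log(F/F_*)\le0$. The second gives
\be\label{two}
\log\frac F{F_*}=-\int_0^\theta(g-g_*)\frac{\zeta}{1+\zeta}\,d\vartheta+\int_0^\theta\frac{g_*\Delta}{(1+\zeta)(1+\zeta_*)}\,d\vartheta .
\ee
Since $\zeta/(1+\zeta)<1/2$, equations (\ref{int}) and (\ref{two}) imply $\varsigma\log(F/F_*)\ge\varsigma\log(\sqrt2/b)$. Thus $F/F_*$ lies between $1$ and $\sqrt2/b$.

By (\ref{FS}), $S(\theta)/\sinh\mu\theta=b\,F/F_*$, which therefore lies between $b$ and $\sqrt2$. Squaring and replacing $\theta$ by $\pi-\theta$ gives (\ref{bounds}).

It remains to check the two limits. As $\mu\to0$, both $F$ and $F_*$ tend to $1$. For $\mu\to\infty$, take a compact subinterval $[\vartheta_0,\vartheta_1]$ of $(0,\theta)$, on which $g\le K$. There (\ref{riccati}) gives $\zeta'\ge\mu(1-\zeta)-K$, and so $1-\zeta\le e^{-\mu(\vartheta-\vartheta_0)}+K/\mu$. Hence $\zeta\to1$ pointwise, and likewise $\zeta_*\to1$. By (\ref{Delta}),
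\[
g_*|\Delta|\le\sup|g-g_*|\ \frac{g_*(\vartheta)}{w_*(\vartheta)}\int_0^\vartheta w_*(x)\,dx .
\]
The right side does not depend on $\mu$. It is integrable, being bounded near $0$ and logarithmic near $\theta$. Dominated convergence in (\ref{two}) now gives $F/F_*\to\sqrt2/b$, that is, $C\to2$.

\end{document}
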